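\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\OCAT}{\mathsf{OCA}_{\mathrm T}}
\newcommand{\OCAsharp}{\mathsf{OCA}^{\#}}
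\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\MAsl}{\mathsf{MA}_{\aleph_1}(\sigma\textrm{-linked})}
\newcommand{\cPN}{\cP(\bbN)}
\newcommand{\cPNF}{\cP(\bbN)/\Fin}
\newcommand{\prMF}{\prod_n\cM_n/\Fin}
\newcommand{\prNF}{\prod_n\cN_n/\Fin}
\newcommand{\twoN}{\{0,1\}^{\bbN}}
\newcommand{\twolN}{\{0,1\}^{<\bbN}}
\newcommand{\rs}{\restriction}

\title{A short proof of rigidity for reduced products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of De Bondt, Farah, and Vignati that coordinate-respecting isomorphisms between reduced products of countable structures modulo $\Fin$ are trivial. It uses only Todor\v cevi\'c's Open Colouring Axiom, $\OCAT$, and so removes Martin's Axiom from the theorem, as those authors expected. It includes an elementary proof that $\OCAT$ implies the triviality of all automorphisms of $\cPNF$.
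\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cM_n$ and $\cN_n$, for $n\in\bbN$, be countable structures in a common language. The obvious way to map $\prMF$ isomorphically onto $\prNF$ is to rearrange the indices and apply a map in each coordinate. Such isomorphisms are called trivial. This note is about two questions.
\begin{enumerate}
\item Which axioms suffice to show that an isomorphism which respects coordinates is trivial?
\item How much machinery does the proof require?
\end{enumerate}

The prototype is $\cPNF$, the reduced power of the two-element Boolean algebra. It has nontrivial automorphisms under the Continuum Hypothesis (Rudin, \cite{Ru}), and Shelah found a model in which it has none (\cite{Sh}). Shelah and Stepr\=ans obtained this conclusion from the Proper Forcing Axiom (\cite{ShSt}), Veli\v ckovi\'c from $\OCAT+\MA$ (\cite{Ve}), and De Bondt, Farah, and Vignati from $\OCAT$ (\cite[Theorem~1]{DFV}). The main theorem of the last paper, \cite[Theorem~7]{DFV}, extends rigidity to reduced products of arbitrary countable structures under $\OCAT+\MAsl$. Its authors conjectured that their use of Martin's Axiom could be avoided, though they expected the proof to become harder (\cite[Remark~5.5]{DFV}). The axiom is still assumed in the metric version of the theorem (\cite{DV}) and in its recent application in \cite{DT}.

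We prove the theorem from $\OCAT$ alone, by a much shorter argument. The terminology is recalled in \S\ref{S.CR}, together with a necessary convention on empty relations.

\begin{thm}\label{T.main}
Assume $\OCAT$. Every coordinate-respecting function between reduced products modulo $\Fin$ of countable sets is of twisted product form. Every coordinate-respecting isomorphism between reduced products modulo $\Fin$ of countable structures in the same language is trivial.
\end{thm}

Much of the difficulty lies in the following special case, which we therefore prove from scratch.

\begin{thm}\label{T.Fin}
Assume $\OCAT$. For every automorphism $\alpha$ of $\cPNF$ there is $f\colon\bbN\to\bbN$ such that $C\mapsto f^{-1}[C]$ lifts $\alpha$ and $f$ restricts to a bijection between two cofinite sets.
\end{thm}

The proof in \cite{DFV} passes through an auxiliary axiom $\OCAsharp$. For $\cPNF$ it produces local liftings that are $\sigma$-Borel, improves them to continuous and then to completely additive ones, and uniformizes these by means of the Jankov--von Neumann theorem. For general products it adds a forcing argument and another uniformization. Farah's treatment in \cite{Biba} simplifies the uniformization for $\cPNF$, but also goes through $\sigma$-Borel and continuous liftings. Our proof consists of two open colourings, and its only other tool is the Baire Category Theorem. Two changes make this possible.

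First, we uniformize coherent families of partial functions under a hypothesis weak enough to hold for a family indexed by the \emph{points} of $\prod_n\cM_n$ (Proposition~\ref{P.unif}). Local liftings of product form, which were the reason for assuming Martin's Axiom, are then not needed. The same proposition serves for $\cPNF$.

Second, we read maps $\bbN\to\bbN$ directly off the colouring associated with an automorphism. On a suitable nonmeager set, each output bit of a lifting depends on finitely many input bits, and we record the last of these (Lemma~\ref{L.candidates}). This gives countably many candidates, and a diagonal argument shows that one of them is correct (Lemma~\ref{L.diagonal}). These two lemmas replace the whole passage from $\sigma$-Borel to completely additive liftings.

Several ingredients are borrowed. The use of $\OCAT$ to uniformize coherent families goes back to Todor\v cevi\'c (\cite{To}; see \cite[\S2.2]{AQ}). In Claim~\ref{C.bounded}, the auxiliary coordinates and their removal by Baire category are due to Moore (\cite[\S5]{Mo}), and the large sets of witnesses come from \cite[Theorem~3.3 and Proposition~3.7]{DFV}. The maximality argument that ends \S\ref{S.OCA} is a form of `Biba's trick' (\cite[Proposition~5.6]{DFV}, \cite{Biba}), with nonmeager families replaced by a variant of the $\omega$-hitting families of Dow (\cite{Dow}). The colouring in Lemma~\ref{L.candidates} is essentially Veli\v ckovi\'c's (\cite[Lemma~2.2]{Ve}), and it uses a tree-like almost disjoint family as in \cite{Sh} and \cite{Ve}. No result from these sources is assumed in the proofs of Theorems~\ref{T.main} and~\ref{T.Fin}.

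\subsubsection*{Structure of the paper}
Definitions are collected in \S\ref{S.CR}. The uniformization principle is proved in \S\ref{S.OCA}, Theorem~\ref{T.Fin} in \S\ref{S.Fin}, and Theorem~\ref{T.main} in \S\ref{S.proof}. In \S\ref{S.end} we record the consequences for fields, orders, trees, and graphs.

\section{Coordinate-respecting functions}\label{S.CR}

`Almost all' means `all but finitely many', and $\subseteq^*$ and $=^*$ denote inclusion and equality modulo finite sets. A \emph{lifting} of a map between quotients is any map between representatives that induces it.

Let $\cM_n$ and $\cN_n$ be nonempty countable (possibly finite) sets. In $\prMF$ two sequences are identified if they agree at almost all coordinates. If the $\cM_n$ are $\cL$-structures, then function symbols are interpreted coordinatewise, and a relation holds if it holds at almost all coordinates. For $S\subseteq\bbN$, or for its class in $\cPNF$, write $a=_Sb$ if $a(n)=b(n)$ for almost all $n\in S$. The following notions are from \cite[\S2]{DFV}.

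\begin{definition}
Let $\Phi\colon\prMF\to\prNF$ be a function.
\begin{enumerate}
\item $\Phi$ is \emph{coordinate-respecting} if there is an automorphism $\alpha$ of $\cPNF$ such that $a=_Sb$ implies $\Phi(a)=_{\alpha(S)}\Phi(b)$, for all $a$, $b$, and $S$.
\item $\Phi$ is of \emph{twisted product form} if it has a lifting $a\mapsto(h_n(a(f(n))))_n$, where $f\colon\bbN\to\bbN$ and $h_n\colon\cM_{f(n)}\to\cN_n$.
\item If $\Phi$ is a homomorphism of $\cL$-structures, it is \emph{trivial} if it has such a lifting in which, for each finite $\cL_0\subseteq\cL$, almost all $h_n$ are $\cL_0$-homomorphisms.
\end{enumerate}
\end{definition}

\begin{convention}\label{Conv}
In a sequence of $\cL$-structures, each relation symbol is either nonempty in almost all of the structures or empty in almost all of them.
\end{convention}

Some such convention is implicit in \cite[Lemma~2.2 and Theorem~7]{DFV}, since the assertion about isomorphisms is otherwise false. Indeed, let $\cM_n=\{0,1\}$ carry a unary predicate that is empty for even $n$ and equal to $\{0\}$ for odd $n$. The predicate is empty in the reduced product, so exchanging $0$ and $1$ in every coordinate is a coordinate-respecting automorphism, and it is not trivial. We use the convention only in the last paragraph of \S\ref{S.proof}.

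\section{Open colourings and coherent families}\label{S.OCA}

The axiom $\OCAT$ (\cite{To}) states that if $X$ is a separable metrizable space and $K\subseteq[X]^2$ is open, then either there is an uncountable $H\subseteq X$ with $[H]^2\subseteq K$, or $X=\bigcup_{k\in\bbN}X_k$ with $[X_k]^2\cap K=\emptyset$ for all $k$.

Throughout this section $E$ and $V$ are nonempty countable sets. For partial functions $f$ and $g$ from $E$ to $V$ put
\[
\Diff(f,g)=\{e\in\dom(f)\cap\dom(g)\mid f(e)\neq g(e)\}.
\]
For both of our colourings, the first alternative of $\OCAT$ is excluded by the counting argument familiar from Luzin gaps.

\begin{lemma}\label{L.count}
Let $c$ be a partial function from $E$ to $V$, and let $(f_\xi)$ be an uncountable indexed family of such functions with every $\Diff(f_\xi,c)$ finite. Then $\Diff(f_\xi,f_\eta)$ is disjoint from $\dom(c)$ for some $\xi\neq\eta$.
\end{lemma}

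\begin{proof}
There are countably many possibilities for the finite function $f_\xi\rs\Diff(f_\xi,c)$. Choose $\xi\ne\eta$ for which it is the same.
\end{proof}

\begin{definition}
Let $\cF$ be a family of partial functions from $E$ to $V$. It is \emph{coherent} if $\Diff(f,g)$ is finite for all $f,g\in\cF$. A subset of $E$ is \emph{admissible} if it is included in the domain of a member of $\cF$. We call $\cF$ \emph{rich} if, whenever $I\subseteq\bbN$ and $u_j$, for $j\in I$, are admissible sets with $|u_j|=2^{j+1}$, the domain of some member of $\cF$ meets every $u_j$.
\end{definition}

\begin{proposition}\label{P.unif}
Assume $\OCAT$. If $\cF$ is coherent and rich, then there is $h\colon E\to V$ such that $\Diff(f,h)$ is finite for all $f\in\cF$.
\end{proposition}

\begin{proof}
We may assume that $E$ is infinite.

\begin{claim}\label{C.bounded}
$\cF$ is the union of countably many subfamilies, on each of which $|\Diff(f,g)|$ is bounded.
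\end{claim}

\begin{proof}
Enumerate $\twolN$ without repetitions as $(s_j)_{j\in\bbN}$. For distinct $x,y\in\twoN$, let $j(x,y)$ be the index of their longest common initial segment. Let $P$ be the Polish space $\twoN\times\prod_j[E]^{2^{j+1}}$, where the countable set $[E]^r$ of $r$-element subsets of $E$ is discrete. View $\cF$ as a subspace of $(V\sqcup\{*\})^E$, with $*$ standing for `undefined'. On $X=P\times\cF$ let $\{(x,p,f),(y,q,g)\}\in K$ if
\[
x\neq y\quad\text{and}\quad p(j)=q(j)\subseteq\Diff(f,g)\ \text{ for }j=j(x,y).
\]
Membership in $K$ is witnessed by finitely many coordinates, so $K$ is open.

Suppose that $H\subseteq X$ is uncountable and $[H]^2\subseteq K$. Let $I$ be the set of values $j(x,y)$ arising from pairs in $H$, and fix $j\in I$. The triples $(x,p,f)\in H$ with $x$ extending $s_j$ fall into two nonempty groups according to the next digit of $x$. Any two triples from different groups have the same $p(j)$. Hence all of them have the same $p(j)$; call this admissible set $u_j$. By richness, the domain of some $c\in\cF$ meets every $u_j$. So $\Diff(f,g)$ meets $\dom(c)$ for all distinct $(x,p,f)$ and $(y,q,g)$ in $H$. As $\cF$ is coherent, this contradicts Lemma~\ref{L.count}.

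Therefore $X=\bigcup_kX_k$ with $[X_k]^2\cap K=\emptyset$. For $k\in\bbN$ and a nonempty basic open set $O\subseteq P$, let $\cF_{k,O}$ consist of those $f\in\cF$ for which $\{(x,p)\in O\mid(x,p,f)\in X_k\}$ is dense in $O$. By the Baire Category Theorem, these countably many families cover $\cF$. Given $O$, choose $j$ such that $O$ places no restriction on $p(j)$ and $s_j$ extends the initial segment of $x$ prescribed by $O$. Suppose that $f,g\in\cF_{k,O}$ and that $\Diff(f,g)$ has a subset $u$ of size $2^{j+1}$. By density there are $(x,p,f)$ and $(y,q,g)$ in $X_k$ such that $x$ extends $s_j{}^\frown0$, $y$ extends $s_j{}^\frown1$, and $p(j)=q(j)=u$. This pair is in $K$, a contradiction. So $|\Diff(f,g)|<2^{j+1}$ on $\cF_{k,O}$.
\end{proof}

Call $\cG\subseteq\cF$ \emph{small} if there is a countable collection $\cW$ of infinite admissible sets such that the domain of each $g\in\cG$ has finite intersection with some $W\in\cW$. Otherwise call it \emph{large}. The small families form a $\sigma$-ideal. The family $\cF$ is large: given $\cW$, apply richness to pairwise disjoint sets $u_j$, chosen so that each $W\in\cW$ includes infinitely many of them. Write $\cG[e,v]=\{g\in\cG\mid e\in\dom(g),\ g(e)=v\}$.

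\begin{claim}\label{C.large}
If $\cG$ is large and $f\in\cF$, then $\cG[e,f(e)]$ is large for almost all $e\in\dom(f)$.
\end{claim}

\begin{proof}
Suppose that the set $W$ of exceptions is infinite. It is admissible, so the $g\in\cG$ for which $\dom(g)\cap W$ is finite form a small family. By coherence, every other $g\in\cG$ lies in one of the small families $\cG[e,f(e)]$, for $e\in W$. Hence $\cG$ is small.
\end{proof}

One of the subfamilies given by Claim~\ref{C.bounded} is large; call it $\cF'$. Consider the triples $(\cG,\cH,u)$ such that $\cG$ and $\cH$ are large subfamilies of $\cF'$ and $u\subseteq\Diff(g,g')$ for all $g\in\cG$ and $g'\in\cH$. One such triple is $(\cF',\cF',\emptyset)$, and $|u|$ is bounded, so we can fix a triple with $|u|$ maximal. For $e\in E$ choose $h(e)$ so that $\cG[e,h(e)]$ is large if this is possible, and arbitrarily otherwise.

Let $f\in\cF$. By Claim~\ref{C.large}, for almost all $e\in\dom(f)\setminus u$ both $\cG[e,f(e)]$ and $\cH[e,f(e)]$ are large, and hence so is $\cG[e,h(e)]$. For such $e$ we have $h(e)=f(e)$, since otherwise the triple $(\cG[e,h(e)],\cH[e,f(e)],u\cup\{e\})$ would contradict maximality.
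\end{proof}

\section{Automorphisms of $\cPNF$}\label{S.Fin}

Fix an automorphism $\alpha$ of $\cPNF$, a lifting $\alpha_*$ of $\alpha$, and a lifting $F$ of $\alpha^{-1}$. Say that a partial function $g$ from $\bbN$ to $\bbN$ \emph{locally induces} $\alpha$ if
\[
g^{-1}[C]=^*\alpha_*(C)\cap\dom(g)\qquad\text{for all }C\subseteq\bbN.
\]
We will apply Proposition~\ref{P.unif} to the family of all such functions.

\begin{lemma}\label{L.coherent}
The functions that locally induce $\alpha$ form a coherent family.
\end{lemma}

\begin{proof}
Suppose that $g$ and $g'$ locally induce $\alpha$ and differ at every point of an infinite set $W$. Shrink $W$ so that each of $g$ and $g'$ is constant or injective on it, and then thin it out so that $C=g[W]$ is disjoint from $g'[W]$. Since $W\subseteq g^{-1}[C]$, we have $W\subseteq^*\alpha_*(C)$. Since $W\cap(g')^{-1}[C]=\emptyset$, the set $W\cap\alpha_*(C)$ is finite. This is a contradiction.
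\end{proof}

The next two lemmas will give richness. Two sets \emph{agree on $S$} if they have the same intersection with $S$, and $\chi_A$ is the characteristic function of $A$.

\begin{lemma}\label{L.candidates}
Assume $\OCAT$. Let $n_s$, for $s\in\twolN$, be distinct natural numbers, and put $B_x=\{n_{x\rs j}\mid j\in\bbN\}$ for $x\in\twoN$. Then there are $x$ and countably many functions $h_l\colon\bbN\to\bbN$ such that $B=B_x$ has the following property.
\begin{itemize}
\item[$(*)$] For every infinite $T\subseteq B$ there is $l$ such that $h_l[F(A)]\cap T$ is infinite for all infinite $A\subseteq T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be the set of triples $(x,T,A)$ with $x\in\twoN$, $T\subseteq B_x$, and $A\subseteq\bbN$. Topologize it by identifying $(x,T,A)$ with $(x,T,A,F(T),F(A))\in\twoN\times\cPN^4$. Let $\{(x,T,A),(y,T',A')\}\in K$ if
\begin{enumerate}
\item $x\neq y$,
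\item $A$ and $A'$ agree on $T\cap T'$, and
\item $F(A)$ and $F(A')$ do not agree on $F(T)\cap F(T')$.
\end{enumerate}
When $x\ne y$, the set $B_x\cap B_y$ is finite, includes $T\cap T'$, and depends only on the longest common initial segment of $x$ and $y$. Condition (3) is witnessed by a single integer. Hence $K$ is open.

Suppose that $H\subseteq X$ is uncountable and $[H]^2\subseteq K$. Let $C=\bigcup_{(x,T,A)\in H}(A\cap T)$. For each $(x,T,A)\in H$, condition (2) gives $C\cap T=A\cap T$, and so $F(C)\cap F(T)=^*F(A)\cap F(T)$. Lemma~\ref{L.count}, applied to $c=\chi_{F(C)}$ and the functions $\chi_{F(A)}\rs F(T)$, yields a pair in $H$ that violates (3). Therefore $X=\bigcup_kX_k$ with $[X_k]^2\cap K=\emptyset$.

Fix $x$ and $T\subseteq B_x$. One of the sets $\{A\mid(x,T,A)\in X_k\}$ is nonmeager. So we can choose $k$ and a basic clopen set $U=\{A\mid A\cap[0,d)=t\}$ such that
\[
Y(x,T)=\{A\in U\mid(x,T,A)\in X_k\}
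\]
is nonmeager and dense in $U$. Call $l=(k,U)$ the \emph{label} of $(x,T)$. There are countably many labels. For a label $l$ and $m\in\bbN$ let
\[
Z(l,m)=\{y\mid\text{some }(y,T')\text{ has label $l$ and satisfies }m\in F(T')\}.
\]
From now on, fix $x\in\twoN$ such that none of these countably many sets equals $\{x\}$.

We define $h_l(m)$, where $l=(k,U)$. If $x\notin Z(l,m)$, let $h_l(m)=0$. Otherwise fix $(y,T')$ with label $l$ such that $y\neq x$ and $m\in F(T')$. Consider any $T$ such that $(x,T)$ has label $l$ and $m\in F(T)$. Since $[X_k]^2\cap K=\emptyset$, whenever $A\in Y(x,T)$ and $A'\in Y(y,T')$ agree on the finite set $T\cap T'$ we have $\chi_{F(A)}(m)=\chi_{F(A')}(m)$. By density, every trace on $T\cap T'$ that occurs in $U$ occurs in both $Y(x,T)$ and $Y(y,T')$. Hence there is $\varphi\colon U\to\{0,1\}$ such that $\varphi(A)$ depends only on $A\cap T\cap T'$ and
\[
\varphi(A)=\chi_{F(A)}(m)\qquad\text{for all }A\in Y(x,T)\cup Y(y,T').
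\]
Being continuous, $\varphi$ is determined by its values on the dense set $Y(y,T')$. \emph{It is therefore the same function for all such $T$.} Let $h_l(m)$ be the largest $n$ such that $\varphi(A)\neq\varphi(A\mathbin{\triangle}\{n\})$ for some $A$ with $A,A\mathbin{\triangle}\{n\}\in U$, and let $h_l(m)=0$ if $\varphi$ is constant. Thus, whenever $(x,T)$ has label $l$ and $m\in F(T)$,
\begin{enumerate}
\item[(a)] $h_l(m)\in T\cup\{0\}$, and
\item[(b)] for $C\in Y(x,T)$, whether $m\in F(C)$ depends only on $C\cap[0,h_l(m)]$.
\end{enumerate}

To verify $(*)$, let $T\subseteq B_x$ be infinite and let $l$ be the label of $(x,T)$. Suppose that $A\subseteq T$ is infinite and $h_l[F(A)]\cap T$ is finite. By (a), $h_l$ is bounded on $W=F(A)\cap F(T)$. By (b), $F(C)\cap W$ takes only finitely many values as $C$ ranges over $Y(x,T)$. Since $F(C)\cap W=^*F(C\cap A)$ and $\alpha^{-1}$ is injective, $C\cap A$ takes only countably many values. As $A$ is infinite, this makes $Y(x,T)$ meager, a contradiction.
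\end{proof}

\begin{lemma}\label{L.diagonal}
If an infinite set $B$ and functions $h_l$, for $l\in\bbN$, satisfy $(*)$, then some $g\colon B\to\bbN$ locally induces $\alpha$.
\end{lemma}

\begin{proof}
Write $\hat h_l(A)=h_l[F(A)]$, and note that $A\subseteq^*A'$ implies $\hat h_l(A)\subseteq^*\hat h_l(A')$. We first show that for some $l$,
\begin{equation}\label{eq.return}
\hat h_l(A)\cap A\text{ is infinite for every infinite }A\subseteq B.
\end{equation}
Otherwise, choose for each $l$ an infinite $A_l\subseteq B$ such that $\hat h_l(A_l)\cap A_l$ is finite. We shrink these sets so that
\begin{equation}\label{eq.orth}
A_i\cap\hat h_j(A_j)\text{ is finite for all $i$ and $j$.}
\end{equation}
Consider one pair $i\neq j$. The set $F(A_j)$ has an infinite subset on which $h_j$ is constant or injective. Splitting it into two infinite pieces and applying $\alpha_*$, we find infinite $A',A''\subseteq A_j$ such that $\hat h_j(A')\cap\hat h_j(A'')$ is finite. At most one of $\hat h_j(A')$ and $\hat h_j(A'')$ almost includes $A_i$, so we may assume that $A_i\setminus\hat h_j(A')$ is infinite. Replace $A_i$ by this set and $A_j$ by $A'$. Treat the pairs one after another, and finally replace each $A_l$ by an infinite subset of $B$ that is almost included in all its successive versions. Then \eqref{eq.orth} holds. Put
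\[
T=\bigcup_i\Bigl(A_i\setminus\bigcup_{j\leq i}\hat h_j(A_j)\Bigr).
\]
For every $l$, \eqref{eq.orth} shows that $A_l\subseteq^*T$ and that $\hat h_l(A_l)\cap T\subseteq\bigcup_{i<l}(A_i\cap\hat h_l(A_l))$ is finite. So $A=A_l\cap T$ is an infinite subset of $T$ with $\hat h_l(A)\cap T$ finite. This contradicts $(*)$.

Fix $l$ satisfying \eqref{eq.return}. The set $B\setminus\hat h_l(B)$ is finite, since otherwise it would violate \eqref{eq.return}. Hence there is $g\colon B\to\bbN$ such that $g(n)\in F(B)$ and $h_l(g(n))=n$ for almost all $n\in B$.

Let $C\subseteq\bbN$ and suppose that $S=g^{-1}[C]\setminus\alpha_*(C)$ is infinite. Then $g[S]$ is infinite and almost included in $F(B)\cap C=^*F(B\cap\alpha_*(C))$. So $g[S]=^*F(A)$ for some infinite $A\subseteq B\cap\alpha_*(C)$. Now $\hat h_l(A)=^*h_l[g[S]]=^*S$, and $S$ is disjoint from $A$, contrary to \eqref{eq.return}. Thus $g^{-1}[C]\subseteq^*\alpha_*(C)$. The same holds for $\bbN\setminus C$, and therefore $g^{-1}[C]=^*\alpha_*(C)\cap B$.
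\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Fin}]
Let $\cF$ be the family of functions that locally induce $\alpha$. Let $u_j\subseteq\bbN$, for $j\in\bbN$, be any sets with $|u_j|=2^{j+1}$. Fewer than $2^{j+1}$ binary sequences have length at most $j$, so we can choose distinct $n_s\in u_{|s|}$, for $s\in\twolN$, level by level. Every $B_x$ then meets every $u_j$, and by Lemmas~\ref{L.candidates} and~\ref{L.diagonal} some $B_x$ is the domain of a member of $\cF$. Hence $\cF$ is rich. Taking the $u_j$ to be disjoint subsets of a given infinite set $W$, we also see that $W\cap\dom(g)$ is infinite for some $g\in\cF$.

By Lemma~\ref{L.coherent} and Proposition~\ref{P.unif}, there is $f\colon\bbN\to\bbN$ such that $\Diff(g,f)$ is finite for all $g\in\cF$. For each $C\subseteq\bbN$, the set $f^{-1}[C]\mathbin{\triangle}\alpha_*(C)$ has finite intersection with $\dom(g)$ for all $g\in\cF$, and so it is finite. Thus $C\mapsto f^{-1}[C]$ lifts $\alpha$.

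Obtain $f'$ from $\alpha^{-1}$ in the same way. Both $f'\circ f$ and $f\circ f'$ induce the identity automorphism, so by Lemma~\ref{L.coherent} they fix almost all integers. Finally, $f$ maps the fixed points of $f'\circ f$ bijectively onto those of $f\circ f'$.
\end{proof}

\section{Proof of Theorem~\ref{T.main}}\label{S.proof}

Let $\Phi\colon\prMF\to\prNF$ be coordinate-respecting, as witnessed by $\alpha$, and let $\Phi_*$ be a lifting of $\Phi$. Take $f$ as in Theorem~\ref{T.Fin}, and a cofinite set $D$ on which $f$ is injective. Put
\[
E=\{(n,v)\mid n\in D,\ v\in\cM_{f(n)}\},\qquad V=\bigcup_n\cN_n.
\]
To each $a\in\prod_n\cM_n$ associate the partial function $g_a$ from $E$ to $V$ given by
\[
g_a\bigl(n,a(f(n))\bigr)=\Phi_*(a)(n),\qquad\text{for }n\in D.
\]

The family of all $g_a$ is coherent. Indeed, given $a$ and $b$, let $S=\{k\mid a(k)=b(k)\}$. The common domain of $g_a$ and $g_b$ has one point for each $n\in D\cap f^{-1}[S]$, and $\Phi_*(a)(n)=\Phi_*(b)(n)$ for almost all such $n$ because $\Phi$ is coordinate-respecting.

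The family is also rich. The points of an admissible set have distinct first coordinates. So, given admissible sets $u_j$ with $|u_j|=2^{j+1}>j$, we can recursively choose $(n_j,v_j)\in u_j$ with the $n_j$ distinct. As $f$ is injective on $D$, there is $a$ with $a(f(n_j))=v_j$ for all $j$, and $\dom(g_a)$ meets every $u_j$.

Let $h\colon E\to V$ be given by Proposition~\ref{P.unif}. Define $h_n\colon\cM_{f(n)}\to\cN_n$ by $h_n(v)=h(n,v)$ if $n\in D$ and this value is in $\cN_n$, and arbitrarily otherwise. For every $a$ the set $\Diff(g_a,h)$ is finite, and therefore
\[
\Phi_*(a)(n)=h_n(a(f(n)))\qquad\text{for almost all }n.
\]
So $\Phi$ is of twisted product form.

Now suppose that $\Phi$ is an isomorphism of $\cL$-structures. The coordinates $f(n)$, for $n\in D$, are distinct, so counterexamples at different $n$ can be assembled into sequences. If infinitely many $h_n$ failed to be injective, to be surjective, or to preserve a given function or constant symbol, then $\Phi$ would fail in the same way. Suppose that infinitely many $h_n$ fail to preserve a relation symbol $R$. Then $R$ is nonempty in infinitely many $\cM_k$, hence in almost all of them by Convention~\ref{Conv}. Choose a tuple $\bar a$ of sequences such that $\bar a(k)$ satisfies $R$ for almost all $k$, and such that $\bar a(f(n))$ is a counterexample for $h_n$ whenever $n\in D$ and one exists. Then $R(\bar a)$ holds and $R(\Phi(\bar a))$ fails, a contradiction. Thus, for each finite $\cL_0\subseteq\cL$, almost all $h_n$ are bijective $\cL_0$-homomorphisms, and $\Phi$ is trivial. The same argument applied to $\Phi^{-1}$ shows that almost all $h_n$ are in fact $\cL_0$-isomorphisms.\qed

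\section{Applications and concluding remarks}\label{S.end}

It is shown in \cite[\S2]{DFV}, in ZFC, that every isomorphism between reduced products modulo $\Fin$ of fields, of linear orders, of rooted trees, or of sufficiently random graphs is coordinate-respecting. (There all structures have at least two elements, and the graphs in question include the Rado graph.) These classes satisfy Convention~\ref{Conv}, so Theorem~\ref{T.main} removes Martin's Axiom from \cite[Theorems~2--5]{DFV}.

\begin{cor}
Assume $\OCAT$, and let the countable structures $\cM_n$ and $\cN_n$ all belong to one of these four classes. Every isomorphism $\prMF\to\prNF$ is trivial. One exists if and only if there is a bijection $f$ between cofinite subsets of $\bbN$ such that $\cM_{f(n)}\cong\cN_n$ for all $n\in\dom(f)$.\qed
\end{cor}

Two related results are not treated here. One is the decomposition of arbitrary endomorphisms of $\cPNF$ in the second half of \cite[Theorem~1]{DFV}. It is not needed for Theorem~\ref{T.main}, and \S\ref{S.Fin} does use that $\alpha$ is bijective. The other is the lifting theorem of \cite{DV} for separable metric spaces. It is natural to ask whether an approximate version of Proposition~\ref{P.unif} removes Martin's Axiom from that theorem too.

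\end{document}
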